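\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bZ}{\bar Z}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title{A universal sphere for toric manifolds with Picard number 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Choi, Jang, and Vall\'ee showed by computer that fifteen forbidden links characterize the fanlike spheres among the PL~spheres with Picard number at most four that support a characteristic map, and that there are $59$ fanlike seeds with Picard number four.
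We prove both results by hand, starting from the known list of such spheres with at most eight vertices.
The proof shows that all these fanlike spheres come from one sphere with twelve vertices by links, wedges, and suspensions.
\end{abstract}
\maketitle

\section{Introduction}
A \emph{toric manifold} is a complete non-singular toric variety.
The cones of its fan form a PL~sphere, and the spheres arising in this way are called \emph{fanlike}.
Kleinschmidt~\cite{Kl} and Batyrev~\cite{Ba} described the toric manifolds with Picard numbers $2$ and~$3$.
Choi and Park~\cite{CP} reduced the problem for any fixed Picard number to the \emph{seeds}, the spheres that are not wedges.

Picard number~$4$ was settled by Choi, Jang, and Vall\'ee in two computations.
The first~\cite{CJV24}, recently made much faster by Choi and Vall\'ee~\cite{CV}, lists the $3153$ seeds that support a characteristic map.
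The second~\cite{CJV25} runs through this list and solves non-linear determinant equations.
Its outcome is that a sphere with Picard number at most~$4$ supporting a characteristic map is fanlike unless one of fifteen spheres occurs as a link, and that $59$ seeds survive.
We know of no other proof.

This paper replaces both computations by a structural statement.
Let $\cU$ be the largest seed found in~\cite{CJV25}, denoted there by $\mathcal K^7_{58}$.
We show that being fanlike, avoiding the fifteen links, and arising from~$\cU$ by links, wedges, and suspensions are equivalent; see Theorem~\ref{thm:main}.
The method is to fix a hexagonal link.
Every other vertex then determines a triangulation of the hexagon, and its ray is found from four \emph{linear} equations.
Counting the seeds becomes counting sets of triangulations; see Section~\ref{sec:app}.

From the census in~\cite{CJV24} we need only Picard number at most~$3$ and spheres with at most eight vertices, a range in which all spheres have long been known~\cite{GS,Bar}.
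The proof still contains finite checks, collected in short tables, and each can be done on paper.
It also yields all fans over the $54$ seeds that have a hexagonal link.
We do not rederive the matrices listed in~\cite{CJV25} for the other five seeds, which neither the characterization nor the count requires.

Several tools are borrowed.
Dual characteristic maps and their relation to wedges are used in~\cite{CJV24,CV}, and the exchange property of Gale dual cones in~\cite{RT}.
Detecting non-faces by linear relations goes back to~\cite{Ba}.
Choi and Park~\cite{CP2} classified the fans over wedges of polygons by shifting rays along a line through two opposite rays; Section~\ref{sec:fans} extends that idea to all triangulations of a hexagon.

\section{Spheres with Picard number 4 through cofacets}
We write sets by concatenation and use $+$ and $-$ to add and remove elements.
By a \emph{sphere} on $V$ we mean a PL~sphere in which the complements of the facets, called \emph{cofacets}, have four elements.
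An element of $V$ lying in all cofacets is a \emph{ghost}, and we count ghosts among the vertices.
This covers all Picard numbers up to~$4$.
A set is a non-face exactly when it meets every cofacet.
We use three standard facts.
\begin{itemize}
\item[(C1)] A $5$-set contains no cofacet or exactly two. Thus a vertex \emph{inserted} into a cofacet replaces a unique element.
\item[(C2)] If all cofacets of a sphere are cofacets of another sphere on the same set, the two are equal.
\item[(C3)] If $V'\subseteq V$ contains a cofacet, the cofacets in $V'$ are those of the link of $V-V'$. We call this link the \emph{restriction} to~$V'$.
\end{itemize}
Two vertices are \emph{twins} if no cofacet contains both.
Adding a twin is the wedge operation, or suspension in the case of a ghost.
A sphere without twins is \emph{reduced}.
Doubling each ghost gives a bijection from reduced spheres to seeds with Picard number~$4$.
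We say that $K$ \emph{maps to} $K'$ if some map of vertex sets sends cofacets onto cofacets.
By (C2), $K$ is then a restriction of $K'$ with twins added.

\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item \cite{CP} Links, wedges, and suspensions of fanlike spheres are fanlike.
\item \cite{GKS} The boundary $\cL_0$ of the cyclic $4$-polytope with seven vertices is not fanlike.
\item \cite{CJV24} Among seeds supporting a characteristic map, those with Picard number at most~$3$ are the pentagon, $\cL_0$, and boundaries of crosspolytopes. With Picard number~$4$, there are $1$, $4$, and $21$ having six, seven, and eight vertices, respectively.
\end{enumerate}
\end{theorem}

Table~\ref{tab:L} reproduces the definition of the fifteen spheres in~\cite{CJV25}.
They are distinct members of the census; in particular, $\cL_1,\dots,\cL_{11}$ are eleven of the $21$ seeds above.
We call a sphere \emph{admissible} if it supports a characteristic map and no $\cL_i$ is the link of a possibly empty face.
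Restrictions inherit this property.

\begin{table}[ht]\small
\begin{tabular}{ll}\toprule
$\cL_0$&135, 136, 146, 246, 247, 257, 357\\
$\cL_1$&25, 57, 58, 126, 127, 168, 237, 347, 348, 468, 1346\\
$\cL_2$&18, 125, 126, 157, 236, 245, 246, 346, 347, 368, 378, 457, 578\\
$\cL_3$&37, 57, 125, 126, 127, 136, 245, 348, 368, 458, 468\\
$\cL_4$&26, 36, 128, 137, 138, 148, 245, 258, 347, 457, 567\\
$\cL_5$&15, 126, 148, 168, 237, 246, 248, 267, 347, 348, 357, 358, 567\\
$\cL_6$&25, 126, 127, 136, 137, 168, 268, 347, 348, 357, 457, 458, 468\\
$\cL_7$&126, 127, 136, 137, 138, 157, 238, 245, 256, 268, 347, 348, 457, 458, 468, 567\\
$\cL_8$&126, 127, 136, 137, 138, 168, 245, 256, 257, 268, 347, 348, 357, 457, 458, 468\\
$\cL_9$&25, 57, 58, 126, 127, 137, 268, 347, 348, 468, 1346\\
$\cL_{10}$&37, 125, 126, 127, 136, 168, 235, 245, 348, 457, 458, 468, 678\\
$\cL_{11}$&125, 126, 127, 136, 137, 157, 245, 258, 268, 347, 348, 367, 368, 457, 458, 468\\
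$\cL_{12}$&38, 126, 246, 349, 468, 469, 479, 579, 1257, 1258, 1357\\
$\cL_{13}$&146, 149, 168, 249, 257, 259, 348, 349, 378, 379, 1256, 5678\\
$\cL_{14}$&126, 127, 179, 246, 349, 358, 468, 469, 479, 579, 1258, 1357, 2368\\
\bottomrule\end{tabular}
\smallskip\caption{The forbidden links, given by their minimal non-faces}\label{tab:L}
\end{table}

\subsection{Weights and the sphere $\cU$}
For a characteristic map $\lambda$, the \emph{weight} $w_v$ is the class of the $v$th basis vector in $\Z^V/(\text{rows of }\lambda)\cong\Z^4$.
The weights of a cofacet form a basis.
A linear form $f$ on $\Z^4$ is the same as a relation $\sum f(v)\lambda_v=0$, where $f(v)=f(w_v)$.
Let $f^+$ and $f^-$ be the sets of vertices where $f$ is positive and negative.
If $\lambda$ gives a complete fan, then:
\begin{itemize}
\item[(W1)] for $f\ne0$, the sets $f^+$ and $f^-$ are not both faces, since cones meet along faces;
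\item[(W2)] if $\tau+x$ and $\tau+y$ are cofacets, then $w_x-w_y$ is in the span of the weights of $\tau$, since adjacent cones lie on opposite sides of their wall;
\item[(W3)] no non-empty set of weights has sum zero, since the rays lie in no half-space.
\end{itemize}
Modulo~$2$, (W2) holds for every characteristic map.

In the lattice of integer vectors $(\ph;s,t,r)$ with $s+t+r$ even, put
\begin{gather*}
E,W=(0;\pm1,0,1),\quad N,S=(0;0,\pm1,1),\quad X,Y=(0;1,\pm1,0),\quad F=(0;0,0,2),\\
a=(1;0,0,0),\quad b=(1;0,1,-1),\quad c=(1;1,0,1),\quad d=(1;1,1,0),\quad q=b+F.
\end{gather*}
Let $\cQ$ consist of the \emph{directions} $E,W,N,S,F,\pm X,\pm Y$ and the \emph{points} of the four \emph{columns} $a+\Z F,\dots,d+\Z F$.
The symmetries of the unit square lift to lattice automorphisms preserving~$\cQ$, generated by $s\leftrightarrow t$ and $(s,r)\mapsto(\ph-s,r+\ph)$.
Let $\cU$ be the complex on the twelve letters whose minimal non-faces are
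\begin{equation}\label{eq:U}
\begin{gathered}
abcdq,\quad EXYcd,\quad Wabq,\quad NXbdq,\quad SYac,\quad SWa,\quad NWbq,\\
NEXF,\quad SEYF,\quad SWF,\quad NWFq,\quad Yabcd.
\end{gathered}
\end{equation}
The first row lists $f^+$ for $f=\ph,\ s,\ \ph-s,\ t,\ \ph-t,\ \ph-s-t,\ t-s$.

\begin{proposition}\label{prop:U}
The twelve vectors are the weights of a complete non-singular fan over~$\cU$.
Over the link of~$q$, the weights $a,b,c,d$ may be moved freely in their columns.
\end{proposition}
\begin{proof}
Omit $q$, and take $\omega=(1;s,t,r)$ with $0<s<\min(t,1-t)$ and $r$ large.
A set whose cone contains $\omega$ meets each set in~\eqref{eq:U}; for the second row, use the forms $r\pm s\pm t$.
The minimal sets meeting them all are
\begin{align*}
&NS+\{a,b\}\times\{E,X,Y,c,d\},\quad NSW+\{c,d\},\quad \{WNY,WSX,WXY\}\times\{a,b,c,d\},\\
&WE+\{a,c\}\times\{N,X,b,d\},\quad WE+\{S,Y\}\times\{b,d\},\\
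&FW+\{Sd,Yb,Yd,aX,ad,cN,cX,cb,cd\},\quad F+\{ab,aN,bS\}\times\{E,X,Y,c,d\}.
\end{align*}
Each is a lattice basis with $\omega$ inside its cone.
This is immediate once one notes that $NS$ is a basis of $\{\ph=s=0\}$, that $WE$ and $FW$ are bases of $\{\ph=t=0\}$, that $WNY,WSX,WXY$ are bases of $\{\ph=0\}$, that $Fab,FaN,FbS$ are bases of $\{s=0\}$, and that all their cones contain~$F$.
Hence they are the cofacets of the normal fan of the polytope $\{x\ge0\mid\sum x_vw_v=\omega\}$, and this fan is non-singular.

The same argument applies when $q$ is included as a twin of~$b$.
The cofacets avoiding $Yabcd$ are then $qS+\{E,X\}\times\{N,W,F\}$.
The form $(r-s+t)/2-\ph$ is the relation
$$\lambda_N+\lambda_W+\lambda_F=\lambda_Y+\lambda_a+\lambda_b+\lambda_c+\lambda_d.$$
The bistellar move along it replaces these cofacets by $qS+\{E,X\}\times\{Y,a,b,c,d\}$ and keeps the fan non-singular.
The cofacets are now exactly the minimal sets meeting all of~\eqref{eq:U}.
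\end{proof}

Let $\cR_9$, $\cR_8$, and $\cR_7$ be the links of $bNY$, $bNYE$, and $bNYEa$ in $\cU$.
They are reduced.

\subsection{Hexagons}
Suppose that the restriction of $K$ to $H=\Z/6$ is a hexagon, in cyclic order.
For $u\notin H$, the restriction to $H+u$ is the union of the star of $u$ and a triangulation of the hexagon, which we call the \emph{type} of~$u$.
There are six \emph{apex} types $A_i$, with all diagonals at~$i$, and eight others, with diagonals
$$\begin{array}{llll}
Z_0\colon 03,02,35&Z_1\colon 14,13,04&Z_2\colon 25,24,15&\Delta_0\colon 02,24,04\\
\bZ_0\colon 03,04,13&\bZ_1\colon 14,15,24&\bZ_2\colon 25,02,35&\Delta_1\colon 13,35,15.
\end{array}$$
The $Z_j$ and $\bZ_j$ are \emph{zigzags}.
Their \emph{ears}, the vertices on no diagonal, are $14$ for $Z_0,\bZ_2$, $03$ for $Z_2,\bZ_1$, and $25$ for $Z_1,\bZ_0$.
The half-turn fixes each zigzag and exchanges $\Delta_0$ and $\Delta_1$.
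The six symmetries fixing $\Delta_0$ permute the zigzags simply transitively.
We often name a vertex by its type.

For vertices outside $H$, let $G(u,v)$ be the graph of all $ij\subset H$ such that $uvij$ is a cofacet, and let $J(u,v,x)$ be the set of all $j\in H$ such that $uvxj$ is a cofacet.
By (C1), the mod~$2$ sum of the three graphs of a triple is the complete bipartite graph between $J$ and $H-J$, and none of them has an edge inside~$J$.
By (C2), $|J|\le4$.
So the graphs determine $J$ unless they are disjoint and have eight or nine edges in all.
Four vertices outside $H$ form a cofacet exactly when their four sets $J$ partition~$H$.
Thus \emph{the types, the graphs, and the sets $J$ determine~$K$}.

A hexagon meets each non-face at least twice.
In $\cU$ it must therefore contain $W$ and one vertex from each of $EF$, $NX$, $SY$, $ac$, $bdq$.
Six choices work, and none lies in $\cR_9$.
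Table~\ref{tab:hex} and Lemma~\ref{lem:graphs} are read off from~\eqref{eq:U}.

\begin{table}[ht]\small
\begin{tabular}{lc*{9}{c}l}\toprule
&$012345$&$Z_0$&$\bZ_0$&$Z_1$&$\bZ_1$&$Z_2$&$\bZ_2$&$\Delta_0$&$\Delta_1$&$A_3$&\\\midrule
$H_1$&$aEWdSN$&$b$&$c$&$Y$&$F$&&$q$&&$X$&&\\
$H_2$&$EbSNcW$&$F$&$X$&$d$&$a$&&&$Y$&$q$&&$qY$ has filling $14$\\
$H_3$&$aNYWdF$&&&$b,q$&$X$&$E$&$S$&$c$&&&\\
$H_4$&$bFcWXS$&&$q$&$N$&$E$&$Y$&$a$&$d$&&&$qY$ has filling $02$\\
$H_5$&$XaFbYW$&$N$&$d$&$c$&$S$&&&$E$&&$q$&$qS$ is twisted\\
$H_6$&$XaFqYW$&$N$&$d$&$c$&&$S$&&$E$&&$b$&$bS$ is twisted\\
\bottomrule\end{tabular}
\smallskip\caption{The hexagons of $\cU$. All other fillings are long, and no other pair is twisted.}\label{tab:hex}
\end{table}

\begin{lemma}\label{lem:graphs}
Suppose that the restriction to $H+u+v$ maps to $\cU$. Up to symmetry, one of the following holds.
\begin{enumerate}
\item The pair is \emph{plain}: either $u,v$ are twins there and $G=\varnothing$, or $u$ has type $A_i$ and is a twin of~$i$ there, so that $G=\{jk\mid vijk\text{ is a cofacet}\}$.
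\item $G(Z_0,\bZ_2)=\{14\}$, $G(Z_0,\bZ_0)=\{12,45\}$, $G(Z_0,Z_1)=\{12,25,45\}$, or $G(Z_0,\Delta_0)=\{12,15\}$.
\item The types are $\bZ_0,Z_2$ or $\Delta_0,\Delta_1$. One of the three diagonals in neither type, the \emph{filling}, is an edge, and $G$ is the complete bipartite graph between the other two.
\item The pair is \emph{twisted}: $G(A_3,Z_2)=\{02,03,05,24\}$.
\end{enumerate}
\end{lemma}

A filling is \emph{long} if it is $03$, $14$, or $25$, and \emph{short} otherwise.
A triple of zigzags is \emph{winding} if its three pairs of ears are distinct and its fillings are long.
Then $J=024$ or $135$.
The value is $024$ for $H_1$ and $135$ for $H_2$; for $H_3$ it is $135$ with $b$ and $024$ with~$q$.
Other triples of zigzags with long fillings have $J=\varnothing$.

A sphere with eight vertices is \emph{starred at} $x$ if all its two-element non-faces contain~$x$.
Among the spheres in Lemma~\ref{lem:graphs}, only the twisted one is starred.
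It has exactly two missing edges, $02$ and $04$, and $24$ lies in a missing triangle.
Table~\ref{tab:L} thus shows that $\cL_1,\dots,\cL_{11}$ are starred and not twisted.
Each contains a hexagon: the link of $27$ in $\cL_2$, of $15$ in $\cL_4$, of $36$ in $\cL_5$, and of $14$ in the others.
So none of them maps to~$\cU$.

\begin{lemma}\label{lem:small}
An admissible sphere with at most eight vertices maps to~$\cU$.
If it is reduced and has no hexagon, it is a single cofacet, a pentagon with a ghost, $\cR_7$, or $\cR_8$.
If it is starred, it is twisted.
\end{lemma}
\begin{proof}
Cases (2)--(4) of Lemma~\ref{lem:graphs} give $4+3+1$ reduced spheres.
They are distinct, because by Table~\ref{tab:hex} a second hexagon in one of them leads to the same case.
With $\cR_8$, the crosspolytope, and $\cL_1,\dots,\cL_{11}$, they exhaust the $21$ seeds.
The four seeds with seven vertices are $\cR_7$, the suspended pentagon, and $H+u$ for $u$ of type $Z_0$ or $\Delta_0$.
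Finally, the four spheres without a hexagon have two disjoint missing pairs whenever twins are added to reach eight vertices.
\end{proof}

\section{Fan-giving characteristic pairs containing a hexagon}\label{sec:fans}
In this section, $K$ carries a complete non-singular fan and contains a hexagon~$H$.
Its rays $v_0,\dots,v_5\in\Z^2$ come from blowing up a Hirzebruch surface twice~\cite[Theorem~1.28]{Oda}.
So we may take $v_0=(1,0)$, $v_1=(0,1)$, $v_5=(x,-1)$, with the other rays as in one of the rows $\I_x,\II_x,\III_x$ of Table~\ref{tab:weights}.
The table also gives the weights of $H$ in suitable coordinates, points being named by their columns.

An \emph{axis} is a diagonal $ij$ with $v_i+v_j=0$.
We identify it with this relation, and call $\sum\det(v_i,v_k)w_k$, summed over the positive determinants, its \emph{fiber class}.
In each row $\ph$ is an axis, namely $03$, $04$, $04$, with fiber class~$F$.
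The only hexagons with several axes are $\I_1$, $\I_0\cong\I_2\cong\II_1$, and $\II_0\cong\II_2\cong\III_0\cong\III_1$.

\begin{table}[ht]\small
\begin{tabular}{llc*{8}{c}}\toprule
&$v_2,v_3,v_4$&$w_0\dots w_5$&$Z_0$&$\bZ_0$&$Z_1$&$\bZ_1$&$Z_2$&$\bZ_2$&$\Delta_0$&$\Delta_1$\\\midrule
$\I_x$&$(-1,1),(-1,0),(x-1,-1)$&$aEWdSN$&$b$&$c$&$Y$&$F$&$F$&$-Y$&$-X$&$X$\\
$\II_x$&$(-1,1),(-2,1),(-1,0)$&$aNYWdF$&$-X$&$b$&$b$&$X$&$E$&$S$&$c$&\\
$\III_x$&$(-1,2),(-1,1),(-1,0)$&$aXWYbF$&$S$&$c$&$d$&$N$&&&&$E$\\
\bottomrule\end{tabular}
\smallskip\caption{Weights of the types. The entry for $A_i$ is $w_i$.}\label{tab:weights}
\end{table}

\begin{lemma}\label{lem:linear}
The weight of $u\notin H$ is the entry for its type plus a combination of the fiber classes of the axes in that type.
Types without an entry occur only for $\II_1$, $\III_0$, $\III_1$, and $\Delta_0$ never occurs for~$\III_x$.
The first assertion also holds modulo~$2$, for any characteristic map reducing on $H$ to a row of the table.
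\end{lemma}
\begin{proof}
Write $w_u=\sum h_iw_i$.
The fan on $H+u$ has rays $(v_i,h_i)$ and $(0,-1)$.
So each cyclically ordered triangle $ijk$ of the type satisfies
\begin{equation}\label{eq:linear}
h_i\det(v_j,v_k)+h_j\det(v_k,v_i)+h_k\det(v_i,v_j)=1.
\end{equation}
The entries solve these four equations.
The difference of two solutions is given by a linear function of the $v_i$ on each triangle.
These functions agree across any diagonal that is not an axis, and a jump across an axis adds a multiple of its fiber class.
Finally, if $ijk$ and $ijl$ are triangles of the type, then $v_k+v_l\in\Z v_i+\Z v_j$.
Apply this to the diagonals $15$ and $35$ of $\II_x$, and to $25$ and $02$ of $\III_x$.
\end{proof}

Call $u\notin H$ a \emph{$\psi$-vertex} if its type contains the axis~$\psi$.
For the hexagons with several axes we use the relations below, where $13|2$ stands for $v_1+v_3-v_2=0$.
$$\begin{array}{l|cccc|cccc|l}
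&\ph&\psi&e_1&e_2&\ph-e_1&\ph-e_2&\psi-e_1&\psi-e_2&(m,e)\\\hline
\I_1&03&14&13|2&04|5&02|1&35|4&24|3&15|0&(1,e_1),(1,e_2),(1,e_1+e_2)\\
\I_0&03&15&13|2&35|4&02|1&04|5&25|3&14|3&(1,e_1),(1,e_2),(2,e_1+e_2)\\
\II_0&04&15&14|2&24|3&02|1&03|2&25|4&135|24&(1,e_1),(2,e_1+e_2)
\end{array}$$
The minimal positive relations are $\ph$, $\psi$, and $m\ph+\psi-e$ for the listed $(m,e)$.
By Lemma~\ref{lem:linear}, each $e_k$ is $0$ or $1$ on every $\ph$-vertex and every $\psi$-vertex.

\begin{lemma}\label{lem:axes}
Let $u'$ be a $\psi$-vertex.
\begin{enumerate}
\item If $u$ is a $\ph$-vertex, then $\psi(u)\ph(u')=0$.
\item If $H$ is $\I_0$ or $\II_0$ and $w_u=-X$, then $\ph(u')=0$ or $\ph(u')=e_1(u')=e_2(u')=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Restrict to $H+u+u'$, and put $[f]=(f(u),f(u'))$, $\alpha=\psi(u)$, and $\beta=\ph(u')$.
The fan induces a complete fan on the plane with basis $-\lambda_u,-\lambda_{u'}$.
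Its rays are $(-1,0)$, $(0,-1)$, and the $[f]$ for the minimal positive relations $f$ supported on faces.
Consecutive relations are supported on a common face.
Of any two minimal positive relations, each has a coefficient~$1$ outside the support of the other, so the induced fan is non-singular.
We order its rays counterclockwise.
By (W1),
\begin{itemize}
\item[$(*)$] if $f$ is $e_k$, $\ph-e_k$, or $\psi-e_k$, and $[f]\le0$, then $f^+$ is a non-face.
\end{itemize}
Indeed, $f^-$ has one vertex in $H$, except for $135|24$; in that case $f(u')=0$ and the type of $u'$ contains $24$.

(1) The rays run $(0,-1)$, $[\ph]=(1,\beta),\dots,[\psi]=(\alpha,1)$, $(-1,0)$.
Suppose that $\alpha\beta\ne0$, so that $\ph$ and $\psi$ are not consecutive.
The order excludes $\alpha,\beta>0$.
If $\alpha,\beta<0$, then $\det([\ph],[m\ph+\psi-e])\le0$, and $\ph$ has no successor.
So the signs are opposite.
Put $\varepsilon=(1,0)$ if $\alpha>0$, and $\varepsilon=(0,1)$ if $\beta>0$.
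The corresponding coordinate is positive on the sector from $[\ph]$ to $[\psi]$, so $\varepsilon$ is indecomposable there and is a ray $[m\ph+\psi-e]$.

If $e=e_k$, this forces $[e_k]=\varepsilon$ and $\alpha\beta=-1$.
Then $[\ph-e_k]\le0$ or $[\psi-e_k]\le0$, and by $(*)$ the support of $\ph+\psi-e_k$ is not a face.
If $(m,e)=(1,e_1+e_2)$, we may assume $\alpha>0$ by symmetry, and then $e(u')=0$.
Let $\ph+\psi-e'$ be the successor of $\ph$.
Then $(*)$ gives $e'(u)=0$, so these two rays have determinant $1-\alpha\beta\ne1$.
If $m=2$, then $\beta=e_1(u')=e_2(u')=1$, so $[\psi-e_k]\le0$ for both $k$, and by $(*)$ $\psi$ has no predecessor.

(2) Here $\ph(u)=0$ and $\psi(u)=e_k(u)=-1$, so the predecessor $f$ of $\psi$ satisfies $f(u)+f(u')=1$.
If $f=\ph+\psi-e_k$, then $(*)$ gives $e_k(u')=0$, whence $\beta=0$.
If $f=2\ph+\psi-e$, then $2\beta+1=e(u')$, whence $\beta=0$.
If $f=\ph$, then $\beta=1$, and $(*)$ applied to $e_k$ gives $e_k(u')=1$, except possibly for $k=2$ in $\II_0$.
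If $e_2(u')=0$ there, then $24$ is a non-face, so the link of the edge $04$ is the triangle $135$.
But $\ph-2\psi+e_1+e_2$ vanishes on $u,u',2$ and takes different values on $1$ and $5$, contrary to~(W2).
\end{proof}

\begin{lemma}\label{lem:position}
The coordinates can be chosen so that all weights lie in $\cQ$ and one of the following holds.
\begin{enumerate}
\item The hexagon is as in Table~\ref{tab:weights}, and every point outside $H$ is a $\ph$-vertex.
\item The weights of $H$ are those of $H_1$, $H_2$, or $H_4$, all points have weights among $a,b,c,d,q$, and $-Y$ does not occur. The points outside $H$ other than $q$ are $\ph$-vertices. Either $Y$ occurs, or $H=H_1$ and some vertex of weight $F$ has $SE$ in its type. If $H=H_4$, then $qcWF$ is a cofacet.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:linear}, (1) holds if there is only one axis.
For $\I_1,\I_0,\II_0$, it holds if $\ph$ vanishes on the $\psi$-vertices of all other axes~$\psi$.

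Suppose that this fails for $\I_0$ or $\II_0$.
Then $\psi$ vanishes on all $\ph$-vertices by Lemma~\ref{lem:axes}(1).
Present $H$ as $\II_1$ or $\III_1$, with axis $\psi$.
The possible types without an entry are the type of weight $-X$ and, for $\II_0$, the type $\bZ_0$, which has the same solutions of~\eqref{eq:linear} as $Z_1$.
So (1) holds in the new presentation unless $-X$ occurs.
If it does, Lemma~\ref{lem:axes}(2) gives:
\begin{itemize}
\item[$(**)$] all weights lie in $\cQ$, and each point outside $H$ is a $\ph$-vertex with $\psi=0$ or a $\psi$-vertex with $e_1=e_2=1$.
\end{itemize}

For $\I_1$, draw an arrow $\psi\to\ph$ if $\ph\neq0$ on some $\psi$-vertex.
We may assume that each axis receives an arrow.
By Lemma~\ref{lem:axes}(1), the arrows form a cycle $\psi\to\ph\to\chi\to\psi$.
On a $\psi$-vertex we have $\chi=0$, so $\ph=e_1+e_2-1\in\{0,\pm1\}$.
The value $-1$ cannot be attained along all three arrows, as the three weights would be $w_0-w_2$, $w_2-w_4$, $w_4-w_0$ or their negatives, contrary to (W3).
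After a rotation, $(**)$ holds again.

Now apply a symmetry of $\cQ$ making $\psi=(r-s+t)/2$.
For $\I_0$ and $\II_0$ we can arrange that $H$ becomes $H_2$ and $H_4$, and $-X$ becomes $Y$.
In the latter case $q$ has the type shown in Table~\ref{tab:hex}, so $qcWF$ is a cofacet.
For $\I_1$ we obtain $H_1$, with $\chi=SE$.
A vertex of weight $-Y$ would give an arrow $\psi\to\chi$, and the arrow $\chi\to\psi$ comes from a vertex of weight $Y$ or~$F$.
\end{proof}

\begin{theorem}\label{thm:fans}
Suppose that $K$ contains a hexagon and carries a complete non-singular fan.
In suitable coordinates, either
\begin{enumerate}
\item the weights lie in $\cQ-\{-X,-Y\}$, and $K$ maps to $\cU$ by sending each vertex to its direction or column; or
\item the weights are among the twelve vectors, and $K$ maps to $\cU$ by sending each vertex to its weight.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose coordinates by Lemma~\ref{lem:position}, and let a letter stand for all vertices with that direction or column; in case (2) of the theorem we then distinguish $q$ from~$b$.
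It suffices to show that the sets in~\eqref{eq:U} are non-faces.

\emph{Step 1.} If $f$ is negative on at most one vertex of $H$, then $f^-$ is a face, so $f^+$ is a non-face.
This covers $\ph,s,t,\ph-s,\ph-t$, except for $\ph-s$ in $\III_x$.
There, if a point in column $c$ or $d$ occurs, its type contains $XY$ and $f^-$ is again a face; otherwise $f^+\supseteq\ph^+$.

\emph{Step 2.} Let $f$ be non-negative on the directions in $H$, with $f(F)>0$, and let its maximum on the points be attained at a vertex $p$ of $H$ or a $\ph$-vertex~$p$.
Some cofacet consists of $p$ and three directions in~$H$.
By (W1) for $f-f(p)\ph$, the directions in $f^+$ form a non-face.
For $f=r\pm s\pm t$ we call these four sets of directions the \emph{corners}; for example, $r-s+t$ gives $C_{NW}=\{N,W,F,-Y\}$.

\emph{Step 3.} Suppose that $C_{SW}$ and $C_{NE}$ are non-faces.
We claim that, after the reflection $(s,t)\mapsto(\ph-t,\ph-s)$ if necessary, $-X$ does not occur and $SWa$ is a non-face.
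If neither of $\pm X$ occurs, this is (W1).
Otherwise, by (W3), we may assume that only $X$ occurs.
A cofacet avoiding $SWa$ meets $\{F\}$, $\{b,-Y\}$, and $\{c,Y\}$, by Step~1.
This remains true after inserting $X$.
But $\ph-s-t$ is even on the resulting cofacet, which is impossible for a basis.
The same reasoning applies to $Y$ and $NWb$.
So (1) holds if all four corners are non-faces.
From now on, assume that one of them is a face.

\emph{Step 4: case (1) of Lemma~\ref{lem:position}.}
By Step~2 and symmetry, $H$ is $\II_x$ or $\III_x$, the corner $C_{NW}=NWF$ is a face, and $C_{NE}$ and $C_{SE}$ are not.
As in Step~1, $NWb$ is a non-face.

Every cofacet avoiding $NWF$ meets $\{S,-X\}$.
For $\II_x$ this follows from Step~2.
For $\III_x$, the sets $SWa$ and $NSEWF$ are non-faces, by Step~1 and by Step~2 with $f=r$.
So a cofacet avoiding $NWFS$ meets $a$, $b$, and $E$.
Inserting $X$ and then $Y$ gives cofacets $abEX$ and $abEY$.
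This contradicts (W2), since $r(a)\ne r(b)$ by parity.

Thus every cofacet avoiding $NWF$ meets the column $b$, $\{S,-X\}$, and $\{E,X\}$.
Take one containing $Y$, and normalize its point to have weight~$q$.
The form $g=(r-s+t)/2-\ph$ vanishes on its three members other than $Y$.
Any inserted point outside the column $b$ replaces $Y$, so it has $g=-1$ by (W2).
A point in the column $b$ either does the same or replaces $q$; in the latter case, the same argument shows that it has weight~$q$.
So all points have weights among $a,b,c,d,q$.
In particular, the highest point of the column $b$ is above all points of the column~$a$.
If $C_{SW}$ were also a face, then $H$ would be $\III_x$, and its reflection would give the opposite conclusion.
Finally, $Yabcd=g^-$ is a non-face because $g^+=C_{NW}$ is a face, and $NWFq=(g+\ph)^+$ is a non-face by Step~1.
Step~3 now gives~(2).

\emph{Step 5: case (2) of Lemma~\ref{lem:position}.}
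For the three corners other than $C_{NW}$, the maximum in Step~2 is attained at a point other than~$q$.
So they are non-faces; for $C_{SW}$ and $H_4$, use the cofacet $qcWF$.
Hence $C_{NW}$ is a face, and $Yabcd$ and $NWFq$ are non-faces as in Step~4.
If $Y$ occurs, the argument of Step~3, with $NWFq$ in place of the corner, shows that $NWbq$ is a non-face.
Otherwise $(t-s)^-=SEc$ is a face, which gives the same conclusion.
Step~3 again gives~(2).
\end{proof}

\section{Fanlike spheres with Picard number at most 4}

\begin{theorem}\label{thm:main}
Let $K$ be a PL~sphere with Picard number at most~$4$ that supports a characteristic map. The following are equivalent.
\begin{enumerate}
\item $K$ is fanlike.
\item None of $\cL_0,\dots,\cL_{14}$ is the link of a possibly empty face of~$K$.
\item $K$ maps to $\cU$.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:U} and Theorem~\ref{thm:known}(1) give $(3)\Rightarrow(1)$.
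For $(1)\Rightarrow(2)$, by Theorems~\ref{thm:known} and~\ref{thm:fans}, it suffices that each of $\cL_1,\dots,\cL_{14}$ contains a hexagon and does not map to~$\cU$.
We have seen this up to $\cL_{11}$.
The link of $145$ in $\cL_{12}$ is a hexagon with two different short fillings, and the link of $356$ in $\cL_{13}$ is a hexagon with two twisted pairs of different apex types.
Neither occurs in Table~\ref{tab:hex}.
In $\cL_{14}$ the link of $145$ is a hexagon, and there are more minimal non-faces than in~$\cU$.

It remains to prove $(2)\Rightarrow(3)$.
For the rest of this section, $K$ is admissible and, without loss of generality, reduced.
By Theorem~\ref{thm:known}(3), a restriction with eight vertices, a ghost, and fourteen cofacets is~$\cL_0$.

\subsection{Spheres without a hexagon}
Suppose first that no restriction is a pentagon.
Fix a cofacet, and color each vertex by the element it replaces.
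All polygons in $K$ are triangles or quadrilaterals, so adjacent cofacets give the same partition into colors.
Thus vertices of the same color are twins, and $K$ is a single cofacet.

Now let $P+g$ be a pentagon with ghost~$g$.
Label $P=\Z/5$ so that its non-faces are $\{i,i+1\}$; the cofacets are then $g+\{013,124,023,134,024\}$.
By Lemma~\ref{lem:small}, a further vertex $u$ has one of three kinds of type.
In $P+g+u$ it is a twin of $i$ (\emph{class}~$i$), or a twin of $g$ (a \emph{pole}), or the restriction is $\cR_7$ (\emph{type} $R_i$).
For $R_0$, the new cofacets are $ug14$ and $u0+\{1,2\}\times\{3,4\}$.
For two further vertices, the restriction either has twins and is determined by the types, or is~$\cR_8$.
Up to symmetry, the pentagons of $\cR_8$ are the links of $ad$, $cW$, $aX$, $aq$, and $SX$.
They give the following pairs, with $G$ defined as before.
\begin{itemize}
\item[(P1)] Types $R_0$ and $R_2$.
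\item[(P2)] A pole $g'$ and a vertex $x$ of class $0$, which has class $1$ over $P+g'$; here $gg'x3$ is the only cofacet containing $gg'$.
\item[(P3)] Type $R_0$ and class $0$, with $G=\{0,g\}\times\{3,4\}$.
\item[(P4)] Type $R_0$ and class $1$, with $G=\{03,14,24,34\}$.
\item[(P5)] Classes $1$ and $4$, with $G=\{2,3\}\times\{0,1,4\}$.
\end{itemize}

Suppose that $\cR_8$ does not occur, so that types determine graphs.
Let $u$ be a twin of $i\in P+g$ in $P+g+u$.
A cofacet containing $ui$ must be $uivv'$ with $v,v'\notin P+g$.
By (C1), exchanging $i$ for $u$ would then change $G(v,v')$ and neither type, which is impossible.
As $K$ is reduced, all further vertices therefore have one type $R_i$.
Two of them would be twins, by (C1) and (C2).
So $K$ is $P+g$ or~$\cR_7$.

Suppose that $\cR_8$ occurs.
A \emph{frame} consists of $P+g$, a pole $g'$, and a set $M\supseteq P$ containing no cofacet.
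We count $g$ as a pole.
For each pole $n$, the restriction to $M+n$ is a pentagon with twins by Theorem~\ref{thm:known}(3), which defines classes $\kappa_n\colon M\to\Z/5$.
Between two poles, a vertex either keeps its class or \emph{moves} to an adjacent class, as in~(P2).

Let $x$ move $0\to1$ and $x'$ move $k\to l$ between $g$ and $g'$, with cofacets $gg'x3$ and $gg'x'o$, where $o\in P$.
By (C1) for $gg'xx'0$, the set $gg'xx'$ is a cofacet exactly when the second move is $3\to2$ or $4\to3$.
In all other cases with $o\neq3$, the set $gg'xx'3o$ is a hexagon.
The move $1\to0$ would put four cofacets into $gg'xx'3$.
Since $3\to2$ and $4\to3$ exclude each other by the same rule, there are at most two different moves.
Up to symmetry they are $0\to1$ and $3\to2$.
By (C1) the moves determine the restriction to $M+g+g'$, so it maps to $\cR_9$, in which $P=adXFS$, the poles are $W,q$, and $c,E$ move.

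Choose a frame with as many different moves as possible, and then with $M$ maximal.
\emph{We claim that every $u\notin M$ is a pole.}
Take a minimal $B\subseteq M-P$ such that $P+B+u$ contains a cofacet.
If $|B|\ge2$, then $|B|=2$ and these cofacets are $B+u+j$ with $j\in P$.
Exchanging one element of $B$ into $P$ gives a pair contradicting~(P5).
If $B=\{y\}$, then $y,u$ is a pair (P5) over both poles, so $y$ does not move, and we exchange it into~$P$.
Thus, if $u$ is not a pole, we may assume that it has type~$R_0$.

For a moving vertex $x$, the part of $G(u,x)$ inside $P$ does not depend on the pole.
Up to symmetry, the move is therefore $1\to2$, or $0\to1$ with (P3).
In the first case the link of $3$ in $P+gg'ux$ is $\cL_0$, with cofacets
$$4+\{g02,g12,gx2,gu1,gux,\ g'02,g'0x,g'12,g'1x,g'u1,\ u01,u02,u0x,\ gg'x\}.$$
In the second case $P+gg'ux$ is $\cR_9$, with $P=ScdqW$ and $(g,g',u,x)=(F,E,X,a)$.
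By its choice, our frame then has two different moves.
They use disjoint pairs of classes, yet both involve the class~$0$.
This contradiction proves the claim.

Suppose that three poles have distinct functions $\kappa$.
Each vertex of $M$ takes at most two classes.
So the poles can be ordered $l,m,n$ such that some $x$ has classes $(0,1,1)$, and some $x'$ has classes $(0,0,1)$ or $(3,3,2)$.
By (C1), no cofacet in $M+lmn$ contains $lmn$.
The restriction to $lmnxx'013$ or to $lmnxx'014$, respectively, has the ghost $3$ or $x'$, ten cofacets with one pole, and four with two.
This is $\cL_0$.
Hence there are only two functions $\kappa$.
By (C1) and (C2), poles with the same function are twins.
So $K$ is $\cR_8$ or~$\cR_9$.

\subsection{Restrictions from the characteristic map}
From now on, $K$ contains a hexagon~$H$.
By Lemma~\ref{lem:small}, its graphs are those of Lemma~\ref{lem:graphs}.
Weights are now taken modulo~$2$.

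\begin{lemma}\label{lem:mod2}
\leavevmode
\begin{enumerate}
\item Let $\Delta_0,\Delta_1$ occur with filling $14$. Then $03$ and $25$ do not both occur in zigzags. If a zigzag $v$ with ears $14$ occurs, then $14\not\subseteq J(\Delta_0,\Delta_1,v)$, and no zigzag type is repeated.
\item If $\Delta_0$ occurs, then $J(\bZ_0,\bZ_1,\bZ_2)\ne024$.
\item With long fillings, $Z_0,\bZ_2,Z_1,\bZ_1$ do not form a cofacet.
\item The six zigzag types do not all occur.
\item If $p,z$ is a twisted pair of types $A_3,Z_2$, then either $w_p=w_3+w_2$ and $v_1=v_3$, or $w_p=w_3+w_4$ and $v_5=v_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $v_i$ form a proper $3$-coloring of~$H$.
Up to symmetry, it is the reduction of $\I_1$, or that of $\I_0$, or it has $v_1=v_3=v_5$.
We use Lemma~\ref{lem:linear}, and the fact that the weights of a reduced sphere are distinct.

For $\I_1$, the types $\Delta_0$ and $\Delta_1$ have the same weight.
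Every non-apex weight lies in the hyperplane $\sum h_i=0$, so no four form a cofacet.
For $\I_0$ we have $a+d=Y=X+F$, and the axes $03,15,24$ have fiber classes $F,a,d$.
Both $Z_1$ and $\bZ_2$ have weight~$Y$.
For any coloring with $v_0=v_2$ and $v_3=v_5$, the types $Z_0$ and $\bZ_2$ do not both occur: by \eqref{eq:linear} their weights agree modulo $w_1,w_4$, while $14\in G(Z_0,\bZ_2)$.

(1) By \eqref{eq:linear}, neither $024$ nor $135$ has a single color.
So the coloring is a rotation of $\I_0$, and up to reflection its long axis is $03$ or~$14$.

If it is $03$, the edges $02,35$ of $G(\Delta_0,\Delta_1)$ force the weights $a+F$ and $d+F$.
A zigzag containing $03$ forms cofacets with $\Delta_015$ and $\Delta_124$.
Its weight would lie in both $\{a+E,a+N\}$ and $\{d+W,d+S\}$, which are disjoint.
The type $\bZ_2$ cannot occur either, because its weight is the sum of those of $\Delta_0,\Delta_1$, while $J\ne\varnothing$.

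If it is $14$, write $(w_1,\dots,w_5,w_0)=(a,E,W,d,S,N)$.
Up to the half-turn, $G(\Delta_0,\Delta_1)$ forces the weights $X+a$ and $X$.
So $1$ lies in no $J(\Delta_0,\Delta_1,v)$.
The graphs with $\Delta_0$ and $\Delta_1$ leave only one weight for each zigzag type.
It is $F$ for $Z_0,\bZ_2$, and $Y$ for $\bZ_0,Z_2$.
Two zigzags containing $03$ and $25$ would thus have weights $F$ and $Y$ with sum $X$, although they lie in a cofacet with~$\Delta_1$.

(2), (3) In either case a counterexample gives a cofacet of four non-apex vertices, which excludes~$\I_1$.
For (2), $\I_0$ is excluded by $03\in G(\bZ_1,\bZ_2)$ and $Y=w_0+w_3$.
For (3), its three rotations are excluded by the remarks above.
Up to symmetry, what remains is $v_1=v_3=v_5$ and $v_2=v_4\ne v_0$, that is, $w_0=w_2+w_4=w_1+w_3+w_5$.
In the basis $w_0,w_3,w_4,w_5$, equation~\eqref{eq:linear} gives
$$Z_0=(1,0,*,1),\quad \bZ_0=(\epsilon,1,\epsilon,1),\quad \bZ_1=(*,*,1,1),\quad \bZ_2=(1,1,*,0),\quad \Delta_0=(1,*,1,1).$$
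The edges $03,01$ of $G(\bZ_1,\bZ_2)$ give $\bZ_2=(1,1,1,0)$ and $\bZ_1=(*,1,1,1)$.
In (2), the cofacets $\Delta_0\bZ_123$, $\Delta_0\bZ_201$, $\Delta_0\bZ_045$ give in turn $\bZ_1=(0,1,1,1)$, $\Delta_0=(1,1,1,1)$, $\epsilon=0$.
So $\bZ_0+\bZ_1=w_4$ and $4\notin J$.
In (3), the edges $03,34$ of $G(Z_0,\bZ_1)$ give $Z_0=(1,0,0,1)$ and $\bZ_1=Z_0+\bZ_2$.

(4) The opening remarks leave only $\I_1$.
Let $F_j$ be the fiber class of the axis through~$j$.
Then $Z_j\in\{F_{j+1},F_{j+1}+F_j\}$ and $\bZ_j\in\{F_{j-1},F_{j-1}+F_j\}$.
If these six weights are distinct, then the three $Z_j$ or the three $\bZ_j$ have sum zero.
But a winding triple lies in a cofacet.

(5) The vector $w_p+w_3$ is a combination of fiber classes of axes through $3$.
If $v_0=v_3$, it is $F$, and one of $pz03$, $pz02$ is dependent by row~$\I_x$ of Table~\ref{tab:weights}.
The axes $13$ and $35$ have fiber classes $w_2$ and $w_4$.
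If both are axes, then $w_2+w_4=w_0$, which the cofacet $pz03$ excludes.
\end{proof}

\subsection{Spheres with a hexagon}
If $u$ has type $A_i$, then $H^u=H-i+u$ is another hexagon.
A vertex keeps its type if its pair with $u$ is plain, whereas a twisted $Z_2$ becomes $\bZ_1$.
The graphs $G(v,v')$ over $H$ and $H^u$ agree away from~$i$, and together they determine $J(u,v,v')$.

In each row of Table~\ref{tab:bad}, we restrict to $H$ and the listed vertices, and take the link of~$\sigma$.
Here $p,z$ is a twisted pair of types $A_3,Z_2$, unspecified fillings are long, and row~10 assumes that row~8 does not occur.
To check a row, list the cofacets avoiding $\sigma$ from Lemma~\ref{lem:graphs} and the rules for~$J$.
For example, row~13 gives the fourteen cofacets
$$0+\{145,345,p45,\ z13,z15,z34,\ v13,v15,v34,\ pz3,pz5,pv1,pv4,\ pzv\}.$$

\begin{table}[ht]\small
\begin{tabular}{rllcl}\toprule
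&Vertices&Data&$\sigma$&Link\\\midrule
1&$\bZ_0,\bZ_0,Z_2$&fillings $02,35$; $J=14$&$\varnothing$&$\cL_{12}$\\
&&fillings $02,35$; $J=0235$&$0$&starred at $2$\\
2&$\bZ_0,\bZ_0,Z_2$&fillings $02,14$&$3$&starred at $5$\\
3&$\Delta_0,\Delta_0,\Delta_1$&fillings $03,14$&$2$&starred at $5$\\
4&$\bZ_0,Z_2,\Delta_1$&filling $02$&$1$&starred at $4$\\
5&$\bZ_0,Z_2,Z_0$&filling $02$&$0$&starred at $4$\\
6&$\bZ_0,Z_2,Z_1$&filling $02$; $J=0124$&$\varnothing$&$\cL_{14}$\\
7&$\Delta_0,\Delta_1,Z_2$&filling $14$; $J=1245$&$\varnothing$&$\cL_{14}$\\
8&$\bZ_0,Z_2,\Delta_0$&$J=0124$&$4$&starred at $1$, not twisted\\
9&$Z_2$, zigzags with ears $14,14,25$&these form a cofacet&$25$&starred at $Z_2$\\
10&$\Delta_0,Z_0,\bZ_0,\bZ_1,Z_2$&$J=024$ on winding triples&$024$&$\cL_0$\\
11&$A_0,A_3,Z_2$&plain pairs; $J=0235$&$\varnothing$&$\cL_{13}$\\
12&$p,z,A_0$&$A_0,z$ twisted&$\varnothing$&$\cL_{13}$\\
13&$p,z$, and $v$ of type $Z_2$&$p,v$ plain&$2$&$\cL_0$\\
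14&$p$, a winding triple containing $z$&$J=024$ on this triple&$15$&$\cL_0$\\
15&$p,z,Z_1,\bZ_2$&filling $15$&$15$&starred at $z$, not twisted\\
16&$p,z,A_1,Z_0$&$A_1,Z_0$ twisted&$5$&$\cL_{12}$\\
\bottomrule\end{tabular}
\smallskip\caption{Excluded configurations}\label{tab:bad}
\end{table}

\begin{lemma}\label{lem:apex}
Every vertex of apex type belongs to a twisted pair.
\end{lemma}
\begin{proof}
Let $u$ have type $A_0$ and only plain pairs.
As $K$ is reduced, there is a cofacet $u0vv'$, and $v,v'\notin H$.
By (C1), the graphs $G(v,v')$ over $H$ and $H^u$ differ in exactly the five edges at~$0$.
By Lemma~\ref{lem:graphs}, up to reflection, they are the plain and the twisted graph of $A_3,Z_2$.
This is row~11.
\end{proof}

Since $\cU$ is admissible, whatever we prove to be determined by the types agrees with the corresponding data of~$\cU$.

\medskip\noindent\emph{Case 1: over some hexagon $H$ there is a twisted pair $p,z$, of types $A_3,Z_2$.}
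This situation has a symmetry $\iota$, which exchanges $p$ with $3$ and reflects $i\mapsto-i$.
Let $v$ be a zigzag with ears $03$.
By row~13 and $\iota$, the pair $p,v$ is twisted.
Moreover $v$ has type $Z_2$, since otherwise $03$ would lie in all three graphs of $p,z,v$.
All other pairs containing $p$ are plain.
Comparing $G(z,v)$ over $H$ and $H^p$ excludes $v=\Delta_1$, and shows that all fillings involving $z$ are long.

We first show that $p$ is the only vertex of apex type.
Let $u$ be another, twisted with~$y$.
Row~12 excludes $A_0$.
If $u$ has type $A_3$, then it too is twisted with all zigzags with ears $03$; so over $H^p$ it has only plain pairs, contrary to Lemma~\ref{lem:apex}.
Using $\iota$ and passing to $H^u$ if necessary, we may assume that $y=Z_0$ and that $u$ is $A_1$ or $A_4$.
Row~16 excludes $A_1$.
For $A_4$, note the following consequence of (W2):
\begin{equation}\label{eq:z2}
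\text{if }w_p=w_3+w_2,\text{ then a vertex $v$ of type $\bZ_2$ has weight }w_2+w_4.
\end{equation}
Indeed, $w_2$ lies in the spans of $v14$ and $v45$, and $w_1,w_2,w_4,w_5$ are independent because $v_0\ne v_3$.
Lemma~\ref{lem:mod2}(5), applied over $H$, $H^p$, and $H^u$, gives $w_p=w_3+w_2$ and $w_u=w_4+w_5$.
By \eqref{eq:z2} over $H^u$ we have $w_y=w_2+w_u$, and its mirror image gives $w_z=w_3+w_5$.
Then $w_p+w_z+w_y=w_4$, which contradicts $J(p,z,y)=04$.

By row~14, $J=135$ on all winding triples.
Suppose that $x=Z_1$ and $v=\bZ_2$ both occur.
Using $\iota$, assume that $w_p=w_3+w_2$ and $v_1=v_3$, so that $w_v=w_2+w_4$.
Row~15 excludes the filling $15$.
For the filling $24$, both $xv53$ and $xv5p$ are cofacets, so (W2) puts $w_x$ in the span of $w_2,w_4,w_5$.
But the axis $13$ vanishes on this span and is $1$ on~$x$.
For the filling $03$, both $zxv3$ and $zxvp$ are cofacets.
The non-zero form vanishing on $z,x,v$ then vanishes on $2,4$ and is $1$ on $1,3,5$.
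This relation says that $v_5\in\{0,v_0\}$, which is false.

Using $\iota$, we may therefore assume that $\bZ_2$ does not occur.
All graphs are determined by the types, and by rows 8 and~14 so are all sets~$J$.
Hence $K$ maps to $\cU$, with $H$ going to~$H_6$.

\medskip
In the remaining cases no restriction is twisted.
So none is starred, and no apex type occurs.
By Lemma~\ref{lem:graphs}, the graphs determine $J$ except for winding triples, the triples in rows 1--4 and 6--8, and those in Lemma~\ref{lem:mod2}(1).

\medskip\noindent\emph{Case 2: there is a short filling, say $02$ for $\bZ_0,Z_2$.}
By rows 1 and~2, all pairs of these types have this filling.
Rows 4 and~5 and the reflection $i\mapsto2-i$ exclude $\Delta_1$, $Z_0$, and $\bZ_2$.
Row~6 determines the remaining sets~$J$.
So $K$ maps to $\cU$, with $H$ going to~$H_4$.

\medskip\noindent\emph{Case 3: all fillings are long.}
By row~3, all pairs $\Delta_0,\Delta_1$ have the same filling.
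By rows 7 and~8 and Lemma~\ref{lem:mod2}(1), only the values of $J$ on winding triples remain to be found.

Suppose that these values are not all equal.
Then $J(u,v,x)\ne J(u',v,x)$ for two winding triples, which means that $uu'vx$ is a cofacet.
By row~9 and Lemma~\ref{lem:mod2}(3), this happens only if $u,u'$ have the same type and the long diagonal of both $v$ and $x$ joins the ears of~$u$.
Say the types are $Z_0,Z_0,\bZ_1,Z_1$.
By the same rule, replacing $v$ or $x$ by a zigzag with the same ears changes neither value, so the new vertex has the same type.
Any zigzag with ears $14$ gives a value different from that of $u$ or of $u'$, and so has type~$Z_0$.
Thus only these three zigzag types occur, and $J$ depends only on the vertex of type~$Z_0$.
By Lemma~\ref{lem:mod2}(1), $\Delta_0$ and $\Delta_1$ do not both occur.
So $K$ maps to $\cU$, with $H$ going to~$H_3$.

Suppose that the values are all equal; by the half-turn, we may take them to be $024$.
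If there is no winding triple and only one type $\Delta_i$ occurs, we take it to be $\Delta_1$.
If $\Delta_0$ does not occur, then by Lemma~\ref{lem:mod2}(4) and symmetry we may assume that $Z_2$ does not occur.
Then $K$ maps to $\cU$, with $H$ going to~$H_1$.

If $\Delta_0$ occurs, then some long diagonal lies in no zigzag.
When $\Delta_1$ also occurs, Lemma~\ref{lem:mod2}(1) provides one different from their filling.
Otherwise there is a winding triple, and by Lemma~\ref{lem:mod2}(2) and symmetry it is $Z_0,\bZ_0,Z_2$.
The mirror image of Lemma~\ref{lem:mod2}(2) then excludes $Z_1$, and row~10 excludes $\bZ_1$.
In both cases, $K$ maps to $\cU$ with $H$ going to $H_2$, after a symmetry.
This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Applications}\label{sec:app}

\begin{proposition}
There are exactly $59$ fanlike seeds with Picard number~$4$.
The complete non-singular fans over the $54$ that contain a hexagon are exactly the projections of the fans in Proposition~\ref{prop:U} to links isomorphic to these seeds.
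\end{proposition}
\begin{proof}
The statement on fans is Theorem~\ref{thm:fans}.
By Theorem~\ref{thm:main}, it remains to count the reduced restrictions of $\cU$ up to isomorphism.
Five have no hexagon: a single cofacet, the pentagon with a ghost, $\cR_7$, $\cR_8$, and $\cR_9$.

By Table~\ref{tab:hex}, each of the spheres $B_1=H_6+bS$, $B_2=H_4+qY$, and $B_3=H_2+qY$ occurs only once in~$\cU$, so isomorphisms preserve it.
\begin{itemize}
\item Restrictions containing $B_1$ add any subset of $NdcE$. The symmetry $\iota$ identifies $N$ with $d$, and $NE$ with $dE$. This leaves $14$.
\item Those containing $B_2$ but not $B_1$ add any subset of $ENd$. A reflection identifies $E$ with $N$, and $Ed$ with $Nd$. This leaves $6$.
\item Those containing only $B_3$ add a subset of $FXad$ not containing $FX$. A reflection identifies $a$ with $d$. This leaves $11$.
\end{itemize}
The others fall under Case~3, with at most one type $\Delta_i$.
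Each of them embeds in $\cU$ so as to contain~$H_1$.
Indeed, the embeddings found there through $H_3$ and $H_2$ already contain $H_1$, except for $H_2+qFaX=H_4+qENa$.
Over $H_4$, that sphere has only zigzags, long fillings, and constant $J$ on winding triples, so Case~3 sends this hexagon to~$H_1$.

The proper subsets of the six zigzag types form $(64+3\cdot8+2\cdot4)/6-1=15$ orbits.
With or without $\Delta_1$, this gives $30$ classes.
Five contain some $B_i$, namely those obtained by adding $bqYFX$, or $bcqY$ and a subset of $FX$, to~$H_1$.
The other $25$ have a second hexagon only if they contain $bc$ or $FY$.
Reading off the types over these hexagons from Table~\ref{tab:hex} gives exactly two coincidences, $H_1+bcX\cong H_1+bcY$ and $H_1+bcFX\cong H_1+bcFY$.
The total is $5+14+6+11+23=59$.
\end{proof}

\end{document}
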